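\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Form-factor-independent constraints on the charmed meson loops in
$\chi_{c1}\to VV$ and $\chi_{c2}\to VP$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decays $\chi_{c1}\to VV$ and $\chi_{c2}\to VP$ violate the helicity
selection rule and are commonly attributed to charmed meson loops. We reduce
these loops analytically for a general form factor. With the standard
couplings we prove that $BR(\chi_{c1}\to\phi\phi)<0.50\,
BR(\chi_{c1}\to\omega\omega)$ for multipole and exponential form factors with
any cutoff, and we prove a second inequality that includes
$\chi_{c2}\to K^*\bar K$. The BESIII data violate both. We then show that the
dominant part of the $\chi_{c1}\to VV$ amplitude, proportional to $1/m_V$, is
cancelled exactly by the contact diagrams that current conservation requires.
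At leading order in a threshold expansion the corrected amplitudes obey a sum
rule among the three decays, which the data satisfy to 10\%. They also give the
observed size of the $\chi_{c2}\to\phi\phi$ amplitude with helicities $(1,0)$,
but overestimate the $(1,1)$ amplitude by a factor of 1.4 to 2.
\end{abstract}

\maketitle

\section{Introduction}

Two-body decays of charmonium test how far perturbative QCD can be trusted at
the charm mass. At leading twist, the branching ratio into light mesons with
helicities $\lambda_1$ and $\lambda_2$ scales
as~\cite{Brodsky,Chernyak}
\begin{equation}
BR\sim\left(\Lambda_{QCD}^2/m_c^2\right)^{|\lambda_1+\lambda_2|+2}.
\end{equation}
This helicity selection rule suppresses $\chi_{c1}\to VV$ and
$\chi_{c2}\to VP$, where $|\lambda_1+\lambda_2|=1$. Nevertheless, both are
observed at the level of $10^{-4}$ to $10^{-3}$~\cite{BESphi,BESomega,BESK}.

Liu and Zhao~\cite{LiuZhao} proposed that these decays proceed through triangle
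loops of charmed mesons. They fixed the cutoff of a form factor from
$\chi_{c1}\to K^{*0}\bar K^{*0}$ and predicted the other channels. Chen
{\it et al.}~\cite{Chen} independently treated $\chi_{c1}\to VV$ with another
form factor, and Huang {\it et al.}~\cite{Huang} extended that calculation to
the polarization in $\chi_{cJ}\to\phi\phi$. At the quark level, Kivel has
related the suppressed amplitudes of different $\chi_{cJ}$ through
color-octet matrix elements that are taken from
data~\cite{Kivel18,Kivel24}.

The status of the loop mechanism is unsettled. The observation of
$\chi_{c2}\to K^*\bar K$ was read as support for it~\cite{BESK}, and a recent
review regards it as a reasonable explanation of
$\chi_{c1}\to VV$~\cite{Review}. On the other hand, BESIII rejected the
polarization predicted in Ref.~\cite{Huang}~\cite{BESphi}. That test concerns
one form factor, and its largest discrepancy lies in a ratio of two
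{\it allowed} amplitudes, which also receive leading-twist contributions. All
these loop calculations are numerical, so they leave open whether a failure
belongs to the mechanism or to the chosen form factor.

In this work we answer that question for the suppressed amplitudes. We derive
two inequalities that hold for whole classes of form factors, and find that the
data violate them. We then complete the amplitude so that the vector mesons
couple to a conserved current. The need for contact terms in such a theory is
known from $J/\psi$ scattering~\cite{Haglin} and from radiative
transitions~\cite{Mehen}, but they are absent from
Refs.~\cite{LiuZhao,Chen,Huang}. We show that they change the dependence of
$\chi_{c1}\to VV$ on the vector meson mass from $1/m_V$ to $m_V$.

Section II contains the amplitudes and the relations among them, and Sec.~III
compares these with experiment. We conclude in Sec.~IV. The longer derivations
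are in the Appendix.

\section{Long-distance contribution for a general form factor}

We use the effective Lagrangians of Ref.~\cite{LiuZhao}, whose Feynman rules
are listed in the Appendix. Heavy quark and $SU(3)$ symmetry
give~\cite{Casalbuoni,Colangelo,Cheng}
\begin{gather}
g\equiv g_{DDV}=g_{D^*D^*V}=\frac{\beta g_V}{\sqrt2},\qquad
f\equiv f_{D^*DV}=\frac{f_{D^*D^*V}}{m_{D^*}}=\frac{\lambda g_V}{\sqrt2},\qquad
h\equiv g_{D^*D^*P}=\frac{g_{D^*DP}}{\sqrt{m_Dm_{D^*}}},\nonumber\\
g_{\chi1}=2\sqrt2\,g_1\sqrt{m_Dm_{D^*}M_1},\qquad
g_{\chi2}=4g_1m_{D^*}\sqrt{M_2},\qquad
\kappa\equiv\frac{4f_{D^*D^*V}}{g}=\frac{4\lambda m_{D^*}}{\beta}.
\label{coup}
\end{gather}
Here $M_J$ is the $\chi_{cJ}$ mass, $\beta=0.9$ and $\lambda=0.56$~GeV$^{-1}$.
The charmed masses are those at the vertex, with the geometric mean for two
different $D^*$. We assume isospin symmetry and ideal $\omega$--$\phi$ mixing.
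In GeV units, which are used throughout, the squared masses are~\cite{PDG}
\begin{gather}
m_D^2=3.487,\quad m_{D^*}^2=4.034,\quad m_{D_s}^2=3.874,\quad
m_{D_s^*}^2=4.461,\quad M_1^2=12.325,\quad M_2^2=12.646,\nonumber\\
m_\omega^2=0.613,\quad m_\phi^2=1.039,\quad m_{K^*}^2=0.799,\quad
m_K^2=0.246 .
\end{gather}

A charmonium of mass $M$ produces lines 1 and 2. These emit light mesons with
momenta $p_{1,2}$ and masses $\mu_{1,2}$, and exchange line 3, which is
$X=D$ or $D^*$. We write each propagator together with its form factor as
\begin{equation}
\frac{{\cal F}_i(q^2)}{m_i^2-q^2}
=\int_0^\infty d\tau\,\rho_i(s_i\tau)\,e^{-\tau(m_i^2-q^2)},
\label{ff}
\end{equation}
where $\rho_1=\rho_2$ and $\rho_3$ are nonnegative, nondecreasing functions
that make the loop converge. This class contains the following cases.
\begin{itemize}
\item The multipole $[(\Lambda_i^2-m_i^2)/(\Lambda_i^2-q^2)]^n$, $n\ge1$, has
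$s_i=\Lambda_i^2-m_i^2$ and $\rho(u)=\int_0^u v^{n-1}e^{-v}dv/\Gamma(n)$.
\item The exponential $\exp[(q^2-m_i^2)/s_i]$ has $\rho(u)=\theta(u-1)$.
\item A line without a form factor has $\rho=1$.
\end{itemize}
All of these $\rho$ are log-concave. Reference~\cite{LiuZhao} takes $n=1$ on
every line, and Refs.~\cite{Chen,Huang} take $n=4$ on line 3.

The momentum integral is now Gaussian. With $T=\tau_1+\tau_2+\tau_3$,
$x_{1,2}=\tau_{1,2}/T$, $y=\tau_3/T$ and $\sigma=1/(2T)$, each diagram takes
the form
\begin{gather}
\langle N\rangle_X=\frac1{16\pi^2}\int\frac{d^3\tau}{T^2}\,
\rho_1\rho_2\rho_3\,e^{-T\Delta}\,N,\label{avg}\\
\Delta=x_1m_1^2+x_2m_2^2+ym_3^2-x_1x_2M^2-y(x_1\mu_1^2+x_2\mu_2^2).
\end{gather}
The $\chi_{c1,2}$ lie below the open charm thresholds, and $\Delta>0$.

\subsection{$\chi_{c1}\to VV$}

For $V=\omega,\phi$ there is one independent helicity amplitude $F_V$, with
helicities $(1,0)$. The width is $\Gamma=p|F_V|^2/(12\pi M_1^2)$, where $p$ is
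the decay momentum. Let line 1 be the $D$ and line 2 the $D^*$. Up to a phase,
the calculation in the Appendix gives
\begin{gather}
F_V=16fg\,g_{\chi1}\frac{p^2}{m_V}\,I_V,\label{FV}\\
I_V=\zeta_V\sum_{X=D,D^*}\left\langle x_1x_2M_1^2+c_X\sigma\right\rangle_X,
\qquad c_D=2,\qquad
c_{D^*}=2+\frac{x_1M_1^2+\kappa y\,m_V^2}{m_2^2}.\label{IV}
\end{gather}
In the prefactor $g_{\chi1}$ is the nonstrange coupling, so that
$\zeta_\omega=1$ and $\zeta_\phi=1.053$. The integrand is positive. The
triangle amplitude therefore cannot vanish for any form factor of the class
(\ref{ff}), and it grows as $1/m_V$ for small $m_V$.

\subsection{$\chi_{c2}\to VP$}

Here lines 1 and 2 are both $D^*$. For one charge mode of $K^*\bar K+c.c.$ the
width is $\Gamma=p|F_K|^2/(10\pi M_2^2)$. Let meson 1 be the $K^*$, and let
$E_{1,2}$ be the energies of the light mesons. We find
\begin{gather}
F_K=2\sqrt2\,fh\,g_{\chi2}\,m_{D^*}M_2\,p^2I_K,\qquad
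I_K=\sum_X\left[\zeta_X\langle n_X\rangle_X^{ns}
-\zeta'_X\langle n_X\rangle_X^{sn}\right],\label{FK}\\
n_D=x_2\Big(1-\frac{y\bar z_2}{m_1^2}\Big)+\frac{\sigma(x_2-y)}{m_1^2},\qquad
n_{D^*}=x_1\Big(1-\frac{y\bar z_1}{m_1^2}\Big)
+\frac{\sigma[x_1-(2-2/\kappa)y]}{m_1^2},\label{nX}
\end{gather}
with $\bar z_1=x_2ME_1+y\mu_1^2$ and $\bar z_2=x_1ME_2+y\mu_2^2$. The label
$ns$ means that lines 1 and 2 are nonstrange and line 3 is strange, and $sn$
means the reverse. The mass factors in Eq.~(\ref{coup}) give $\zeta_D=0.990$,
$\zeta_{D^*}=1.025$ and $1.050\le\zeta'_X/\zeta_X\le1.052$.

\subsection{Bounds independent of the form factor}

The ratios
\begin{equation}
R=\frac{I_\phi}{I_\omega},\qquad S=\frac{M_1^2}{2}\,\frac{|I_K|}{I_\omega}
\end{equation}
can be extracted from the measured widths. For the first bound we assume only
that the scales $s_i$ grow no faster than the masses,
\begin{equation}
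\frac{s_{D_s}}{s_D},\ \frac{s_{D_s^*}}{s_{D^*}}\le\frac{m_{D_s}}{m_D},\qquad
\frac{s_{D^*}}{s_D}\le\frac{m_{D^*}}{m_D}.\label{scales}
\end{equation}
This holds for the usual choice $\Lambda_i=m_i+\alpha\Lambda_{QCD}$ with any
$\alpha>0$, for a common $\Lambda$, and for a common $s$. Then
\begin{equation}
R\le1.16,\qquad
\frac{BR(\chi_{c1}\to\phi\phi)}{BR(\chi_{c1}\to\omega\omega)}
=\frac{p_\phi^5\,m_\omega^2}{p_\omega^5\,m_\phi^2}\,R^2=0.367R^2<0.50 .
\label{B1}
\end{equation}

To prove this, we integrate over $T$ at fixed $(x_1,x_2,y)$. The integrand of
Eq.~(\ref{IV}) becomes $\sum_X(x_1x_2M_1^2K_X+c_XL_X)$, where
\begin{equation}
K_X=\int dT\,\rho_1\rho_2\rho_3\,e^{-T\Delta},\qquad
L_X=\int\frac{dT}{2T}\,\rho_1\rho_2\rho_3\,e^{-T\Delta}.
\end{equation}
Suppose that every $s_i$ is multiplied by at most $t\ge1$, and $\Delta$ by at
least $t$. Since the $\rho_i$ are nondecreasing, the substitution $T\to T/t$
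shows that neither $K$ nor $L$ increases. We use this fact twice.

First take $t=m_{D_s}/m_D$. Comparing the $\phi\phi$ and $\omega\omega$ loops
term by term gives
\begin{equation}
\Delta_\phi/t-\Delta_\omega\ \ge\ 0.188-0.374\,y(1-y)\ >\ 0 .
\end{equation}
Hence $K_X$ and $L_X$ are no larger for $\phi\phi$ than for $\omega\omega$.
The coefficients satisfy $c_{D^*}^\phi\le c_{D^*}^\omega+0.466y$ and
$c_{D^*}^\omega\ge2+0.759y$. The $\phi\phi$ integrand thus exceeds the
$\omega\omega$ integrand by at most $0.466\,yL_{D^*}^\omega$. For $y\le0.52$
this is a fraction of at most $0.466y/(2+0.759y)<0.1013$.

For $y\ge0.52$, take $t=m_{D^*}/m_D=1.0757$ and compare the two $\omega\omega$
diagrams. They have $\Delta_{D^*}=\Delta_D+0.548y$ and
$\Delta_D\le4.034-0.548y$, so $\Delta_{D^*}\ge t\Delta_D$ and
$L_{D^*}^\omega\le L_D^\omega$. The fraction is then at most
$0.466y/(4+0.759y)<0.098$. Altogether $R\le1.053\times1.1013<1.16$.

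The second bound links the $\chi_{c1}$ and $\chi_{c2}$ decays. It applies when
all $s_i$ are equal, so that the form factors depend only on the virtuality
$m_i^2-q^2$, and when $\rho_1$ is log-concave. It reads
\begin{equation}
R+0.42\,S\le1.36 .\label{B2}
\end{equation}
The reason is that $K^*\bar K$ measures a difference between strange and
nonstrange loops. This difference is large only if the strange loops are
suppressed, in which case $\phi\phi$ is small. The proof is in the Appendix.

\subsection{Current conservation}

The small coefficient 0.367 in Eq.~(\ref{B1}) reflects the factor $1/m_V$ in
Eq.~(\ref{FV}). Such a factor cannot occur if $V$ couples to a conserved
current, as vector meson dominance suggests. We now impose this condition for
$V=\omega,\phi$. We replace $\partial_\mu$ by $\partial_\mu+igV_\mu$ in the
kinetic terms of the charmed mesons and in the $D^*DV$ coupling, at fixed total
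magnetic coupling $\kappa$. This reproduces the earlier vertices. It adds
four-point vertices and $D^*D^*V$ terms that contain $\partial\cdot D^*$.

A separate form factor on each line would itself break current conservation.
We therefore use a proper-time regulator~\cite{Schwinger}. We replace
$\rho_1\rho_2\rho_3$ by a function $W(\tau_D,\tau_{D^*})$ of the total proper
times of the $D$ lines and of the $D^*$ lines. This function is arbitrary,
apart from making the integrals converge.

Let $B_j[N]$ be the two-point integral obtained from Eq.~(\ref{avg}), with
$X=D^*$, by setting $\tau_j=0$ and omitting $d\tau_j$. The Appendix shows that
the new vertices add
\begin{equation}
\delta I_V/\zeta_V=-B_3[1+\sigma/m_2^2]+B_2[\sigma/m_2^2].\label{contact}
\end{equation}
The triangles contain the same two-point integrals. For $X=D$ we have
$m_1=m_3$, and the operator $\partial_{\tau_3}-\partial_{\tau_1}$ annihilates
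$W$ and $T$. It multiplies $e^{-T\Delta}$ by $(1-2y)m_V^2-x_2M_1^2$. For
$X=D^*$ the same holds with $1\leftrightarrow2$. Integration by parts then
gives
\begin{align}
\langle x_1x_2M_1^2+2\sigma\rangle_D
&=B_3[x_1]+m_V^2\langle x_1(1-2y)\rangle_D,\nonumber\\
\langle x_1x_2M_1^2+2\sigma\rangle_{D^*}
&=B_3[x_2]+m_V^2\langle x_2(1-2y)\rangle_{D^*},\\
\langle\sigma x_1M_1^2\rangle_{D^*}
&=B_3[\sigma]-B_2[\sigma]+m_V^2\langle\sigma(1-2y)\rangle_{D^*}.\nonumber
\end{align}
Since $x_1+x_2=1$ at $\tau_3=0$, every two-point term cancels against
Eq.~(\ref{contact}). This also checks Eq.~(\ref{IV}). The complete amplitude is
\begin{gather}
\tilde F_V=16fg\,g_{\chi1}\,p^2m_V\,\tilde I_V,\nonumber\\
\tilde I_V/\zeta_V=\langle x_1(1-2y)\rangle_D+
\Big\langle x_2(1-2y)+\frac{\sigma}{m_2^2}\big[1+(\kappa-2)y\big]
\Big\rangle_{D^*}.\label{cons}
\end{gather}
It is proportional to $m_V$, like the twist-3 amplitude of QCD
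factorization~\cite{Kivel24}. The coefficient 0.367 in Eq.~(\ref{B1}) is
replaced by $p_\phi^5m_\phi^2/(p_\omega^5m_\omega^2)=1.06$.

\subsection{Relations near threshold}

The results so far are exact at one loop. To obtain equalities, we now treat
lines 1 and 2 as slow, in the spirit of Ref.~\cite{Guo}. At leading order
$x_1=x_2=1/2$ and $y=\sigma=0$. The loop is then a two-point function times the
annihilation amplitude of a pair at rest. In that amplitude we neglect
hyperfine splittings and use one charmed mass $m=M/2$. We keep the flavor
dependence of the charmed masses only in the two-point function, where the
nearby threshold enhances it.

The form factor now enters only through $G=\zeta_V\langle1\rangle$, which has
values $G_n\ge G_s$ for nonstrange and strange pairs. We get $I_V=M^2G/2$,
$\tilde I_V=G$ and $I_K=G_n-G_s$. The new vertices do not affect
$\chi_{c2}\to VP$ at this order. Eliminating $G_n$ and $G_s$ gives the sum
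rules
\begin{align}
R+S&=1 &&\text{(triangles only)},\label{sr1}\\
\frac{m_\omega^2}{m_\phi^2}R+\frac{2m_\omega^2}{M_1^2}S&=1
&&\text{(conserved current)}.\label{sr2}
\end{align}
In both, $R$ and $S$ are the values extracted from the widths with
Eqs.~(\ref{FV}) and (\ref{FK}).

A further test comes from the helicity amplitudes $F_{\lambda_1\lambda_2}$ of
$\chi_{c2}\to VV$. At threshold the loop contribution to the allowed amplitude
$F_{1,-1}$ has no exchange pole, so it cannot be separated from short-distance
terms. We therefore admit the lowest-dimension gauge-invariant operator,
$\chi^{\mu\nu}V_{\mu\rho}V_\nu{}^\rho$, with a free complex coefficient. Here
$V_{\mu\nu}$ is the field strength. With $r=m_V/m$, this operator drops out of
\begin{equation}
H_{10}=F_{10}-\frac{r\,F_{1,-1}}{\sqrt2\,(2-r^2)},\qquad
H_{11}=F_{11}+\frac{r^2F_{1,-1}}{\sqrt6\,(2-r^2)}.\label{H}
\end{equation}
For the conserved current, the amplitudes in the Appendix give
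\begin{equation}
\left|\frac{H_{10}}{\tilde F_V}\right|=\frac{\kappa-1}{2},\qquad
\left|\frac{H_{11}}{\tilde F_V}\right|
=\frac{(\kappa-1)[2+(\kappa-1)r^2]}{\sqrt3\,\kappa r}.\label{pol}
\end{equation}
For the triangles alone, the corresponding ratios are $|2-(\kappa+2)r^2|/4$ and
$\kappa r^3/(2\sqrt3)$.

\section{Numerical results}

All numbers below follow from the closed formulas above, without numerical
integration. As in Ref.~\cite{LiuZhao}, we take $g_V=m_\rho/f_\pi$ and
$h=2\times0.59/f_\pi$, and we use $f_\pi=132$~MeV. The measured branching
ratios are
\begin{align}
B_\phi&\equiv BR(\chi_{c1}\to\phi\phi)=(4.36\pm0.22)\times10^{-4}
&&\text{\cite{BESphi}},\nonumber\\
B_\omega&\equiv BR(\chi_{c1}\to\omega\omega)=(6.4\pm0.3)\times10^{-4}
&&\text{\cite{BESomega}},\\
B_K&\equiv BR(\chi_{c2}\to K^*\bar K+c.c.)=(1.4\pm0.2)\times10^{-4}
&&\text{\cite{BESK}},\nonumber
\end{align}
where $B_K$ is the mean of the charged and neutral modes. The total widths of
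the $\chi_{c1}$ and $\chi_{c2}$ are $0.84\pm0.04$ and
$1.97\pm0.09$~MeV~\cite{PDG}. Treating the errors as independent, we obtain
\begin{equation}
R=1.65\sqrt{B_\phi/B_\omega}=1.36\pm0.05,\qquad
S=2.29\sqrt{B_K/B_\omega}=1.07\pm0.09 .\label{RS}
\end{equation}
The older average $B_\omega=(5.7\pm0.7)\times10^{-4}$~\cite{PDG} would raise
both by 6\%.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline\hline
 & $B_\phi/B_\omega$ & $R+0.42S$\\ \hline
Meson loop, Ref.~\cite{LiuZhao} & $0.26\sim0.31$ & $1.0\sim1.1$\\ \hline
Meson loop, Ref.~\cite{Chen} & $0.30\sim0.31$ & ---\\ \hline
Bounds (\ref{B1}) and (\ref{B2}) & $<0.50$ & $\le1.36$\\ \hline
Exp. data & $0.68\pm0.05$ & $1.81\pm0.07$\\ \hline
\end{tabular}
\caption{The two bounds compared with experiment. The first two rows are formed
from the published branching ratios. The second bound assumes a common scale
$s$, which the cutoffs of those papers satisfy only approximately.}
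\label{t1}
\end{table}

Table~\ref{t1} shows that the data exceed the first bound by about four
standard deviations. They exceed the second by more than six, at the stated
value of $h/g$. Equivalently, the two bounds require
$B_\omega>8.7\times10^{-4}$ and $B_\omega>11\times10^{-4}$ for the central
values of $B_\phi$ and $B_K$.

For $\chi_{c2}\to\phi\phi$, BESIII finds a branching ratio of
$13.36\times10^{-4}$ and
$|F_{10}|:|F_{1,-1}|:|F_{11}|:|F_{00}|=1.265:1.450:0.808:1$~\cite{BESphi}. The
width is $p\sum|F_{\lambda_1\lambda_2}|^2/(80\pi M_2^2)$. In units of the
measured $\chi_{c1}\to\phi\phi$ amplitude, this gives $|F_{10}|=2.45$,
$|F_{1,-1}|=2.80$ and $|F_{11}|=1.56$, with errors of 10\% or less.
Table~\ref{t2} compares the threshold relations with these values.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline\hline
 & Triangles only & Conserved current & Required value\\ \hline
Left side of Eq.~(\ref{sr1}) or (\ref{sr2})
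 & $2.44\pm0.11$ & $0.91\pm0.03$ & 1\\ \hline
$|H_{10}|$ & $0.03\sim0.10$ & $1.7\sim2.1$ & $1.8\sim3.1$ (data)\\ \hline
$|H_{11}|$ & $0.24\sim0.29$ & $2.4\sim2.8$ & $1.3\sim1.8$ (data)\\ \hline
\end{tabular}
\caption{Leading-order threshold relations. The errors in the first row are
experimental. The $H$ refer to $\phi\phi$ and are in units of the
$\chi_{c1}\to\phi\phi$ amplitude. Their theoretical ranges correspond to
$\kappa=4.4\sim5.3$, obtained with $M_2/2$ or $m_{D_s^*}$ in
Eq.~(\ref{coup}). Their experimental ranges cover all relative phases in
Eq.~(\ref{H}).}
\label{t2}
\end{table}

Several points follow from the two tables.

i) The published predictions for $B_\phi/B_\omega$ are too small by more than a
factor of two, and no cutoff or form factor satisfying Eqs.~(\ref{ff}) and
(\ref{scales}) can repair this. The conclusion does depend on the couplings
(\ref{coup}). To reach the measured ratio, the product of the three couplings
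in the $\phi\phi$ loop would have to be raised by at least 17\%. For the form
factors of Refs.~\cite{LiuZhao,Chen} the increase would be 50\% to 60\%.

ii) Current conservation removes the need for such an increase. Near threshold
the contact diagrams cancel a fraction $1-2m_V^2/M_1^2$ of the
$\chi_{c1}\to VV$ amplitude, which is 90\% for $\omega\omega$ and 83\% for
$\phi\phi$. This one effect raises $\phi\phi$ and $K^*\bar K$ relative to
$\omega\omega$. The $\phi\phi$ rate then gives $G_s/G_n=0.80$, and the
$K^*\bar K$ rate independently gives $0.89$. The first ratio in
Eq.~(\ref{pol}), which has no fitted parameter, is also compatible with
experiment.

iii) The threshold relations are estimates, and we have not bounded their
corrections. The nominal expansion parameter, the binding energy divided by the
charmed mass, is $0.2\sim0.3$. Hard loop momenta can make the corrections
larger. The value of $H_{11}$ is closer to the data than for the triangles
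alone, but is still too large by a factor of 1.4 to 2. The conserved loop by
itself would give $|F_{1,-1}|\simeq20\sim24$ in the units of Table~\ref{t2}, so
the local operator must cancel most of this allowed amplitude. As in earlier
work, the overall normalization is taken from experiment.

\section{Conclusion}

We have evaluated the charmed meson loops in $\chi_{c1}\to VV$ and
$\chi_{c2}\to VP$ for a general form factor. The triangle diagrams obey the
bounds (\ref{B1}) and (\ref{B2}), which the data violate. With the standard
couplings, these diagrams alone therefore cannot explain the evasion of the
helicity selection rule for any form factor in the classes considered.

Most of the usual $\chi_{c1}\to VV$ amplitude is a two-point term that is
absent when the vector mesons couple to a conserved current. The remainder,
Eq.~(\ref{cons}), has the dependence on $m_V$ expected at twist 3. At leading
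order near threshold it is consistent with the relative sizes of the
$\omega\omega$, $\phi\phi$ and $K^*\bar K$ amplitudes to about 10\%. It
describes the $\chi_{c2}\to\phi\phi$ polarization only in part. The relative
phases in $\chi_{c2}\to\phi\phi$, and a helicity analysis of
$\chi_{c2}\to\omega\omega$, would test Eq.~(\ref{pol}) much more sharply.

\section*{Appendix}

\subsection*{1. Loop numerators}

We write $\epsilon(a,b,c,d)=\epsilon_{\mu\nu\alpha\beta}a^\mu b^\nu c^\alpha
d^\beta$ with $\epsilon_{0123}=1$. A charmed meson with momentum $q_i$ and
polarization $a$ emits a light meson $(p_i,e_i)$ and leaves with polarization
$a'$. The vertices are
\begin{align}
D\to DV&:\ -2g\,q_i\cdot e_i, &
D^*\to DV&:\ 4f\epsilon(p_i,e_i,q_i,a),\nonumber\\
D^*\to D^*V&:\ g\,a'\cdot u_i, &
D\to D^*V&:\ -4f\epsilon(p_i,e_i,q_i,a'),\\
D^*\to DP&:\ -g_{D^*DP}\,p_i\cdot a, &
D^*\to D^*P&:\ -h\,\epsilon(a,p_i,q_i,a'),\nonumber
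\end{align}
where $u_i=2(q_i\cdot e_i)a-\kappa[p_i(e_i\cdot a)-e_i(p_i\cdot a)]$. The left
column changes sign for anticharmed mesons. The $\chi_{c1}$ couples to
$D\bar D^*-D^*\bar D$ with strength $g_{\chi1}$, and the $\chi_{c2}$ to
$D^*\bar D^*$ with strength $g_{\chi2}$.

In the rest frame let $p_{1,2}=(E_{1,2},\pm p\hat z)$ and
$q_{1,2}=(q^0_{1,2},\pm{\bf k})$. Define
\begin{equation}
\nu=p_1\cdot p_2,\qquad z_i=p_i\cdot q_i,\qquad \eta_i=pq_i^0-E_ik_z .
\end{equation}
Let $m_*$ be the mass of a $D^*$ attached to the charmonium. Its propagator
turns a spatial polarization $n$ into
$a=n+q_1({\bf k}\cdot{\bf n})/m_*^2$ on line 1, or into
$c=n-q_2({\bf k}\cdot{\bf n})/m_*^2$ on line 2. The $q^\mu q^\nu$ term of an
exchanged $D^*$ vanishes against the adjacent $\epsilon$ tensor.

Completing the square gives $q_1=x_2(p_1+p_2)+yp_1+\ell$, where $\ell$ is
Gaussian with covariance $-\sigma g^{\mu\nu}$. Averaging over $\ell$ replaces
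\begin{gather}
k_x^2,\,k_y^2\to\sigma,\quad k_z\to yp,\quad \eta_1\to x_2Mp,\quad
\eta_2\to x_1Mp,\quad z_i\to\bar z_i,\quad
\eta_1\eta_2\to x_1x_2M^2p^2+\nu\sigma,\nonumber\\
\eta_1z_2k_z\to x_2y\bar z_2Mp^2+\sigma\left[(y-x_2)Mp^2-E_1\bar z_2\right].
\label{mom}
\end{gather}
The last rule also holds with $1\leftrightarrow2$. The components $k_x$ and
$k_y$ are independent of the other variables.

For $\chi_{c1}\to VV$ take $n=\hat y$, $e_1=\hat x$ and
$e_2=(p,-E_2\hat z)/m_V$. The numerator is $-4fg\,g_{\chi1}$ times the sum of
\begin{align}
2(q_1\cdot e_1)\,\epsilon(p_2,e_2,q_2,n)&=-2m_Vk_x^2,\nonumber\\
2(q_2\cdot e_2)\,\epsilon(p_1,e_1,q_1,n)&=2\eta_1\eta_2/m_V,\nonumber\\
\epsilon(p_1,e_1,q_1,u_2)&=2\eta_1\eta_2/m_V
+k_y^2\left[(2-\kappa)Mp\,\eta_2+\kappa\nu z_2\right]/(m_Vm_*^2),\nonumber\\
\epsilon(p_2,e_2,q_2,u_1)&=-2m_Vk_x^2-\kappa m_Vk_y^2z_1/m_*^2 .
\label{four}
\end{align}
The first two terms have $X=D$ and the last two have $X=D^*$. In the second and
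fourth terms the $D$ is line 2, so we relabel $1\leftrightarrow2$. Using
Eq.~(\ref{mom}) and $\nu-m_V^2=2p^2$, each pair sums to
$(2p^2/m_V)(x_1x_2M^2+c_X\sigma)$. The crossed diagrams double the result,
which gives Eqs.~(\ref{FV}) and (\ref{IV}).

For $\chi_{c2}\to VP$ take $e_1=\hat x$ and the polarization tensor
$(\hat y\hat z+\hat z\hat y)/\sqrt2$. The $D$ and $D^*$ exchanges have
couplings $4fg_{D^*DP}\,g_{\chi2}$ and $gh\,g_{\chi2}$, and numerators given by
\begin{align}
\sqrt2\,\epsilon(p_1,e_1,q_1,a)\,(p_2\cdot c)
&=p\eta_1-z_2(\eta_1k_z+E_1k_y^2)/m_*^2,\nonumber\\
\sqrt2\,\epsilon(c,p_2,q_2,u_1)
&=\kappa\left[p\eta_2-z_1(\eta_2k_z+E_2k_y^2)/m_*^2\right]
-(\kappa-2)Mp\,k_x^2k_z/m_*^2 .
\end{align}
These average to $Mp^2n_D$ and $\kappa Mp^2n_{D^*}$. By charge conjugation, the
diagrams with $V$ and $P$ interchanged have the opposite sign and the reverse
flavor assignment. This gives Eq.~(\ref{FK}).

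Current conservation adds two contributions to $\chi_{c1}\to VV$. In the
normalization of Eq.~(\ref{four}), the $D^*DVV$ vertex gives
\begin{equation}
-\epsilon(p_1,e_1,e_2,c)-\epsilon(p_2,e_2,e_1,c)
=-\frac{2p^2}{m_V}\Big(1+\frac{k_y^2}{m_*^2}\Big),
\end{equation}
with line 3 absent. In addition, $u_i$ acquires the terms
\begin{equation}
\delta u_i=-(q_i-p_i)(e_i\cdot a)-e_i(q_i\cdot a).\label{du}
\end{equation}
The first vanishes in Eq.~(\ref{four}). The second contains
$q_2\cdot c=k_y(m_*^2-q_2^2)/m_*^2$, or its counterpart on line 1, and cancels
a $D^*$ propagator. The last two terms of Eq.~(\ref{four}) thereby gain
$(\nu/m_V-m_V)k_y^2/m_*^2$, with line 2 absent. Together these give
Eq.~(\ref{contact}). In $\chi_{c2}\to VP$ at threshold, $\delta u_1$ drops out.
The $D^*D^*VP$ vertices are antisymmetric in the two $D^*$ polarizations and
drop out as well.

\subsection*{2. Proof of the second bound}

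Write $\tau_{1,2}=b(1\pm\xi)/2$. We compare the integrands at fixed $b$,
$\tau_3$ and $X$, after integrating over $\xi$. Let
$\delta_D=m_{D_s}^2-m_D^2=0.388$ and $\delta_{D^*}=m_{D_s^*}^2-m_{D^*}^2=0.427$,
and define
\begin{equation}
{\cal E}=\exp\{-T[0.387-0.427\,y(1-y)]\}\le1 .
\end{equation}
Let $\bar{\cal E}$ be its mean, weighted with the integrand of $I_\omega$.

For a common $s$, each $\phi\phi$ weight is at most ${\cal E}$ times the
corresponding $\omega\omega$ weight. The $D$-exchange weight also exceeds the
$D^*$-exchange weight at every point. The estimate of $c_{D^*}$ in Sec.~II\,C
then gives
\begin{equation}
R\le1.053\times1.098\,\bar{\cal E}\le1.16\,\bar{\cal E}.\label{RE}
\end{equation}

For $K^*\bar K$ write $Tn_X=n_+-n_-$, with
\begin{equation}
n_+=\tau_j\Big(1-\frac{y\bar z_j}{m_1^2}\Big)+\frac{x_j}{2m_1^2},\qquad
n_-=\frac{\gamma y}{2m_1^2}.
\end{equation}
Here $(j,\gamma)=(2,1)$ for $X=D$ and $(1,2-2/\kappa)$ for $X=D^*$, so
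$\gamma\le1.62$. Since $y\bar z_j\le1.88$, both $n_\pm$ are nonnegative. In
passing from $ns$ to $sn$, the product $\zeta n_+$ changes by a factor in
$[0.949,1.141]$, and $\zeta n_-$ by a factor in $[0.949,0.952]$. Let $w_K$ be
the $K^*\bar K$ weight with all three charmed masses taken nonstrange. Then $T$
times the integrand of $I_K$ is
\begin{equation}
\zeta_Xw_K\left[(n_+-n_-)\left(e^{-\delta_X\tau_3}-e^{-\delta_{D^*}b}\right)
+\vartheta\right],\qquad
|\vartheta|\le(0.141n_++0.051n_-)\,e^{-\delta_{D^*}b},\label{split}
\end{equation}
where $n_\pm$ now contain the nonstrange mass.

Put $\Omega(\xi)=\rho_1(s\tau_1)\rho_1(s\tau_2)\,e^{\tau_1\tau_2M_1^2/T}$. Up to
a common factor independent of $\xi$, the $\omega\omega$ weight is
$\Omega\,e^{(m_{D^*}^2-m_D^2)\tau_1}$, and
\begin{equation}
w_K\le\Omega\,e^{0.081\,b(1-y)+0.19\,by}.
\end{equation}
The two terms in this exponent come from $M_2^2-M_1^2$ and
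$m_{K^*}^2-m_\omega^2$. After symmetrization in $\xi$, the $\omega\omega$
weight is at least $\Omega\,e^{0.273b}$.

By log-concavity, $\Omega$ is even and nonincreasing in $|\xi|$. The mean of
$1-\xi^2$ with this weight is therefore at least $2/3$. Now $T$ times the
$\omega\omega$ numerator is at least $1+b(1-y)(1-\xi^2)M_1^2/4$, whose mean is
at least $1+2.05\,b(1-y)$. The mean of $n_+$ is at most $b/2+0.062$, and
$n_-\le0.201$. The exponentials in Eq.~(\ref{split}) do not depend on $\xi$.
Hence the ratio of the $K^*\bar K$ and $\omega\omega$ integrals over $\xi$ is
at most, in magnitude,
\begin{equation}
1.026\,Q\left[\left|e^{-\delta_X\tau_3}-e^{-\delta_{D^*}b}\right|
+0.192\,e^{-\delta_{D^*}b}\right],\qquad
Q=\frac{\max(b/2+0.062,\ 0.201)}{1+2.05\,b(1-y)}\,e^{-b(0.192-0.11y)}.
\label{Q}
\end{equation}

We next show that $Q$ times the larger exponential is below 0.39. The maximum
of $(b/2+0.062)e^{-0.509b}$ is 0.385, so $Qe^{-\delta_{D^*}b}<0.39$ always. If
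$e^{-\delta_X\tau_3}$ is the larger exponential, then $y\le0.525$ and the
denominator of $Q$ is at least $1+0.97b$. For $b\le2.6$ this already gives
$Q<0.39$. For $b\ge2.6$ it gives $Q\le0.52\,e^{-0.134b}<0.39$.

Finally,
\begin{equation}
|\delta_X\tau_3-\delta_{D^*}b|\le T\left[0.428-0.81\min(y,1-y)\right]
\le-1.11\ln{\cal E},
\end{equation}
and $1-{\cal E}^{1.11}\le1.11(1-{\cal E})$. The ratio (\ref{Q}) is therefore at
most $1.026\times0.39\,[1.11(1-{\cal E})+0.192]$. Integrating and multiplying
by $0.42M_1^2/2$ gives
\begin{equation}
0.42\,S\le1.16\,(1-\bar{\cal E})+0.20 .
\end{equation}
Adding Eq.~(\ref{RE}) proves Eq.~(\ref{B2}).

\subsection*{3. $\chi_{c2}\to VV$ at threshold}

Set $m=1$ and $w=p^2=1-r^2$. The exchanged momentum is $q=(0,-p\hat z)$. In
units of $2g^2g_{\chi2}(1+w)G$, the exchange diagrams give
\begin{equation}
\frac{u_1\cdot u_2-(u_1\cdot q)(u_2\cdot q)
+\kappa^2({\bf p}_1\times{\bf e}_1\cdot{\bf a})
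({\bf p}_2\times{\bf e}_2\cdot{\bf c})}{1+w},\label{thr}
\end{equation}
where $a^ic^j$ stands for the $\chi_{c2}$ polarization tensor. We fix phases by
using Cartesian polarizations, with longitudinal ones along $+\hat z$. The
tensor and the pair $({\bf e}_1,{\bf e}_2)$ are
\begin{itemize}
\item $\hat x\hat y+\hat y\hat x$ and $(\hat x,\hat y)$ for $F_{1,-1}$;
\item $(\hat x\hat z+\hat z\hat x)/\sqrt2$ and $(\hat x,\text{longitudinal})$
for $F_{10}$;
\item ${\rm diag}(-1,-1,2)/\sqrt6$ and $(\hat x,\hat x)$ for $F_{11}$.
\end{itemize}
For the triangles alone, Eqs.~(\ref{thr}) and (\ref{FV}) give
\begin{equation}
F_{1,-1}=\kappa^2(1+w),\quad
F_{10}=\frac{\kappa^2r+2\kappa w^2/r}{\sqrt2\,(1+w)},\quad
F_{11}=-\frac{\kappa^2r^4}{\sqrt6\,(1+w)},\quad
F_V=\frac{2\sqrt2\,\kappa w}{r(1+w)}.
\end{equation}
For the conserved current we add Eq.~(\ref{du}) to $u_i$. We also add the
$D^*D^*VV$ vertex, which for a traceless symmetric tensor equals
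$({\bf e}_1\cdot{\bf a})({\bf e}_2\cdot{\bf c})$. The result is
\begin{gather}
F_{1,-1}=\kappa^2+1+(\kappa-1)^2w,\qquad
F_{10}=\frac r{\sqrt2}\Big[1+\frac{\kappa(\kappa-w)}{1+w}\Big],\nonumber\\
F_{11}=\frac1{\sqrt6}\Big[\frac{\kappa^2(3w-1)}{1+w}-(\kappa-1)^2w-1\Big],
\qquad \tilde F_V=\frac{\sqrt2\,\kappa rw}{1+w}.
\end{gather}
The operator $\chi^{\mu\nu}V_{\mu\rho}V_\nu{}^\rho$ contributes in the
proportion $F_{1,-1}:F_{10}:F_{11}=(1+w):r/\sqrt2:-r^2/\sqrt6$, so it cancels
in Eq.~(\ref{H}). Substituting the amplitudes above into Eq.~(\ref{H}) gives
Eq.~(\ref{pol}).

\end{document}
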